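# Sharp classifications for spectra of differential operators computed from point samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colbrook and Hansen showed that the spectrum of a differential operator on $\mathbb R^d$ can be computed from point samples of its coefficients, in one limit and with error control. They assume polynomial growth, known variation bounds, a core for the adjoint, and control of the resolvent. We classify the problem in the Solvability Complexity Index hierarchy when any of these assumptions is removed. Error control persists for almost everywhere continuous $L^2_{\rm loc}$ coefficients of arbitrary growth, given a bound on the sampling error. With no quantitative information, exactly three limits are needed for locally bounded coefficients and exactly four for singular ones. All lower bounds hold for Schrödinger operators in every dimension. In particular, a bounded complex potential requires two limits even when bounds on all its derivatives are known. Finally, for compact translation-invariant families of elliptic operators, error control is possible if and only if the resolvent can be controlled uniformly.

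## 1. Introduction

An algorithm for the spectrum of a differential operator sees only finitely many values of the coefficients before it answers. The Solvability Complexity Index (SCI) counts how many nested limits of such algorithms are needed to recover the spectrum [Ha, BCHNS]. Colbrook and Hansen [CH, Theorem 3.3] proved that one limit suffices on $\mathbb R^d$, with every output point certified to lie near the spectrum, under four assumptions:

- the coefficients grow at most polynomially;
- bounds on their local total variation are known;
- test functions form a core for the adjoint, whose coefficients can also be sampled;
- a known function bounds the resolvent norm in terms of the distance to the spectrum.

This leaves the following question.

> *Which of these assumptions are needed, and how many limits does the problem require without them?*

Our answer has three parts.

(I) *Algorithms with error control.* The growth assumption can be deleted, and variation bounds can be replaced by any bound on the local $L^2$ sampling error. This admits singular coefficients, such as Coulomb potentials.

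(II) *Sharp classifications.* Each remaining assumption is needed, and Table 1 gives the exact cost of removing it. Losing either the core or the resolvent control costs one limit. Losing both still costs only one limit, but destroys one-sided error control.

(III) *A converse.* For compact translation-invariant families of elliptic operators, resolvent control is necessary as well as sufficient for error control.

| Coefficients | Core and resolvent control | Core only | Resolvent control only | Neither |
|---|---|---|---|---|
| Known sampling error | $\Sigma_1$ | $\Pi_2$ | $\Sigma_2$ | $\Delta_3$ |
| Locally bounded | $\Sigma_2$ | $\Pi_3$ | $\Sigma_3$ | $\Delta_4$ |
| Locally square integrable | $\Sigma_3$ | $\Pi_4$ | $\Sigma_4$ | $\Delta_5$ |

*Table 1. The smallest class containing the spectral problem. The $\Sigma_1$ result of [CH] is a special case of the top left entry.*

We recall the hierarchy in §2, state the results in §3 and discuss earlier work in §4. The proofs occupy §§5–8.

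## 2. Classifications in the SCI Hierarchy

A computational problem $\{\Xi,\Omega\}$ consists of a set $\Omega$ of inputs, a set $\Lambda$ of evaluations $\Omega\to\mathbb C$, and a map $\Xi$ to be computed. Our maps take values in the non-empty closed subsets of $\mathbb C$, with the Attouch–Wets metric
$$d_{\rm AW}(X,Y)=\sum_{m\ge1}2^{-m}\min\Big\{1,\sup_{|x|\le m}|\operatorname{dist}(x,X)-\operatorname{dist}(x,Y)|\Big\}.$$
Here $X_n\to X$ if and only if every point of $X$ is a limit of points $x_n\in X_n$, and every subsequential limit of such points lies in $X$.

A *general algorithm* ($\alpha=G$) reads finitely many evaluations of each input, possibly adaptively, and its output depends only on the values read. An *arithmetic algorithm* ($\alpha=A$) is one executed by a Turing or Blum–Shub–Smale machine with access to $\Lambda$. A *tower of height $k$* is a family of algorithms with
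$$\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(T)=\Xi(T)\qquad(T\in\Omega).$$
We write $\Gamma_n$ for the result of the inner $k-1$ limits when $n_k=n$. For $k\geq1$, the classes of [CH, §5] are as follows.

- $\Delta^\alpha_{k+1}$: a tower of height $k$ exists.
- $\Sigma^\alpha_k$: in addition, $\Gamma_n(T)\subset X_n$ for some $X_n$ with $d_{\rm AW}(X_n,\Xi(T))\le2^{-n}$.
- $\Pi^\alpha_k$: in addition, $\Xi(T)\subset X_n$ for some $X_n$ with $d_{\rm AW}(X_n,\Gamma_n(T))\le2^{-n}$.

The class $\Delta_1^\alpha$ requires a tower of height one with $d_{\rm AW}(\Gamma_n(T),\Xi(T))\le 2^{-n}$. Always $\Delta_k^\alpha\subset\Sigma_k^\alpha\cap\Pi_k^\alpha$. The SCI is the least height of a tower.

With *inexact input* (the $\Delta_1$-information of [CH]), the algorithm receives, for each evaluation and each $n$, an approximation with error at most $2^{-n}$. It must succeed for every choice of these approximations. All our upper bounds hold in this model too.

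## 3. Main Results

### 3.1. The set-up

Fix $d,N\ge1$ and put $Q_r=[-r,r]^d$. Call $a:\mathbb R^d\to\mathbb C$ *admissible* if it is continuous at almost every point and belongs to $L^2_{\rm loc}$. We consider expressions
$$T=\sum_{k_1+\dots+k_d\le N}a_k(x)\partial^k$$
with admissible coefficients that are closable on $C_0^\infty(\mathbb R^d)\subset L^2(\mathbb R^d)$. The closure is also denoted by $T$. As in [CH], its spectrum is assumed non-empty, so that $d_{\rm AW}$ applies. Algorithms may sample the coefficients on $\mathbb Q^d$, and these samples determine $T$.

Let $\gamma(z,T)=\|(T-z)^{-1}\|^{-1}$, with value $0$ on $\operatorname{Sp}(T)$. For a given $\epsilon>0$, the pseudospectrum $\operatorname{Sp}_\epsilon(T)$ is the closure of $\{z:\gamma(z,T)<\epsilon\}$. There are two optional hypotheses.

**(C)** $C_0^\infty(\mathbb R^d)$ is a core for $T^*$, on which $T^*=\sum\tilde a_k\partial^k$ with admissible $\tilde a_k$. These can be sampled, and we count them among the coefficients.

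**(R)** We are given numbers $g_m(\delta)>0$, for $m\in\mathbb N$ and $\delta\in\{1,\frac12,\frac14,\dots\}$, such that $|z|\le m$ and $\gamma(z,T)<g_m(\delta)$ imply $\operatorname{dist}(z,\operatorname{Sp}(T))<\delta$.

The resolvent assumption of [CH] implies (R). For self-adjoint operators one takes $g_m(\delta)=\delta$.

Let $\tau_M$ clip real and imaginary parts to $[-M,M]$, and set $S_{M,n}a(x)=\tau_M\big(a(2^{-n}\lfloor2^nx\rfloor)\big)$. A *sampling certificate* is a sequence of positive integers $(M_r,n_r)_{r\in\mathbb N}$ such that every coefficient $a$ satisfies
$$\|a-S_{M_r,n_r}a\|_{L^2(Q_r)}\le2^{-r}.\tag{3.1}$$
Every finite family of admissible functions has a certificate, by dominated convergence: choose first $M_r$ and then $n_r$. We distinguish three levels.

- **Level 1.** A sampling certificate is given.
- **Level 2.** The coefficients are locally bounded, but no bound is given.
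- **Level 3.** Nothing further is assumed or given.

Let $\Omega_\ell$ be the class of inputs at level $\ell$. Superscripts indicate which of (C) and (R) are imposed.

### 3.2. The classification

**Theorem 3.1 (Differential operators and point samples).** *Let $d\ge1$, $N\ge2$ and $\ell\in\{1,2,3\}$. Then*

(i) $\ \Pi_\ell^G\not\ni\{\operatorname{Sp},\Omega_\ell^{CR}\}\in\Sigma_\ell^A$;

(ii) $\ \Sigma_{\ell+1}^G\not\ni\{\operatorname{Sp},\Omega_\ell^{C}\}\in\Pi_{\ell+1}^A$;

(iii) $\ \Pi_{\ell+1}^G\not\ni\{\operatorname{Sp},\Omega_\ell^{R}\}\in\Sigma_{\ell+1}^A$;

(iv) $\ \Sigma_{\ell+1}^G\cup\Pi_{\ell+1}^G\not\ni\{\operatorname{Sp},\Omega_\ell\}\in\Delta_{\ell+2}^A$.

*Thus the SCI is $\ell$ if both (C) and (R) are imposed, and $\ell+1$ otherwise. The problem $\{\operatorname{Sp}_\epsilon,\Omega^C_\ell\}$ is classified as in (i), and $\{\operatorname{Sp}_\epsilon,\Omega_\ell\}$ as in (iii). The upper bounds also hold for $N=1$.*

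*All lower bounds hold for operators $-\Delta+V$, with $V$ real in (i) and (iii). At levels 1 and 2 one may take $V$ smooth, with $|V|\le1$ in (i) and (ii). At level 3 one may take $V$ smooth off a locally finite family of hyperplanes.*

The proof of (ii) gives the following special case.

**Corollary 3.2 (Complex potentials).** *Consider the operators $-\Delta+V$ with non-empty spectrum, where $V\in C^\infty(\mathbb R^d;\mathbb C)$ and $|V|\le1$. Computing their spectra from point samples requires exactly three limits. There are constants $C_k$ such that, under the additional restrictions $\|\partial^kV\|_\infty\le C_k$ for all $k$, it requires exactly two.*

Almost everywhere continuity cannot simply be omitted. If $E\subset[0,1]\setminus\mathbb Q$ is compact and has positive measure, then $-d^2/dx^2-1_E$ has a negative eigenvalue, yet it has the same samples as the free operator.

### 3.3. Coefficients of bounded variation

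The next result recovers both positive assertions of [CH, Theorem 3.3] without the growth assumption. Let $\operatorname{TV}_r$ denote the Hardy–Krause variation on $Q_r$, and put $\|a\|_r=\sup_{Q_r}|a|+\operatorname{TV}_r(a)$.

**Theorem 3.3.** *Assume (C) and, in the case of the spectrum, (R).*

(a) *Functions with $\|a\|_r<\infty$ for all $r$ are admissible, and a certificate can be computed from bounds $\|a\|_r\le c_r$. Given such bounds for all coefficients, computing $\operatorname{Sp}$ and $\operatorname{Sp}_\epsilon$ therefore lies in $\Sigma_1^A$.*

(b) *If the given integers $(M_r,n_r)$ satisfy (3.1) only for $r$ beyond an unknown threshold, both problems lie in $\Delta_2^A$. This applies when we only know numbers $b_r>0$ with $\sup_r\|a\|_r/b_r<\infty$ for every coefficient.*

### 3.4. Which families admit error control?

Theorem 3.1 shows that (R) cannot be dropped from the class as a whole. A particular family might still admit error control for some other reason. The next theorem rules this out in a natural setting.

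**Theorem 3.4 (Necessity of resolvent control).** *Let $\mathcal F$ be a family of elliptic operators of order $N$, as in §3.1, with continuous coefficients and satisfying (C). Suppose that the set of their coefficient tuples is translation invariant, and compact for locally uniform convergence. Let the input consist of inexact samples of the coefficients. The following are equivalent.*

(a) $\{\operatorname{Sp},\mathcal F\}\in\Sigma_1^G$.

(b) *For each $z\in\mathbb C$, the map $T\mapsto\operatorname{dist}(z,\operatorname{Sp}(T))$ is upper semicontinuous on $\mathcal F$.*

(c) *A single choice of the numbers $g_m(\delta)$ satisfies (R) for every $T\in\mathcal F$.*

## 4. Connection to Previous Work

**Infinite matrices.** Three limits suffice for spectra of bounded matrices [Ha] and are necessary [BCHNS]; see [C2] for the general theory. Drysdale, Colbrook and Woodley [DCW] show that some control of the pseudospectra is needed for non-Hermitian operators in general. Theorem 3.4 gives a converse for each individual family.

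**Differential operators.** For bounded potentials with known variation bounds, [BCHNS] gives one limit with resolvent control and two limits without it. Corollary 3.2 supplies the matching lower bound for the second result. Rösler [Rö] obtains one limit for a class of compactly supported complex potentials. Colbrook and Coote [CC] compute spectral types of self-adjoint operators with known variation bounds. Their compactly supported wavelets already avoid growth assumptions, so we claim no novelty for that device. To our knowledge, the sharp classifications outside the top left entry of Table 1 are new for differential operators, as are that entry for singular coefficients and Theorem 3.4.

**Techniques.** Our algorithms use residuals to bound the resolvent norm, following [Ha, CH]. Lemma 5.1 is a form of Shoenfield's limit lemma. The use of Borel complexity for SCI lower bounds comes from [C1]. Our complex potentials combine Gasymov's one-sided Fourier spectra [Ga], slowly varying pseudomodes [Da], and widely separated bumps as in [Bö]. The limit-point argument in §7 is a variant of the classical interval criteria of Hartman and Ismagilov. The proof of Theorem 3.4 combines Shnol's argument with limit operators and averaged localisation; compare [LS, BLW].

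## 5. Mathematical Preliminaries

### 5.1. The resolvent norm

For a closed, densely defined $T$, put $\sigma(z,T)=\inf\{\|(T-z)u\|:u\in\mathcal D(T),\ \|u\|=1\}$. The functions $\sigma$ and $\gamma$ are $1$-Lipschitz in $z$ and agree off the spectrum. Moreover [CH, §6],
$$\gamma(z,T)=\min\{\sigma(z,T),\sigma(\bar z,T^*)\}.\tag{5.1}$$
If $z\in\operatorname{Sp}(T)$ and $\sigma(z,T)>0$, then the range of $T-z$ is a proper closed subspace. We omit $T$ from the notation when it is fixed.

### 5.2. Predicates and oracles

Consider predicates $\mathsf P(T,i)$, where $i$ is a finite string of rationals. We say that $\mathsf P$ has *height $0$* if an arithmetic algorithm decides it. It has *height $k\ge1$* if its truth value is the limit of a $\{0,1\}$-valued arithmetic tower of height $k$. Both definitions are uniform in $i$. A predicate is *$k$-verifiable* if it has the form $\exists j\,\mathsf P(T,i,j)$ with $\mathsf P$ of height $k-1$.

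Predicates of height $k$ are closed under Boolean operations. The $k$-verifiable predicates are closed under conjunction, disjunction and $\exists$. They have height $k$, as one sees by taking the disjunction over $j\le n_k$.

**Lemma 5.1.** *Suppose a Turing machine has oracle access to a predicate of height $k$ about $T$. Suppose that on input $n$ it always halts with a non-empty finite set $\Gamma_n(T)\subset\mathbb Q+i\mathbb Q$, and that $\Gamma_n(T)\to\Xi(T)$. Then there is an arithmetic tower of height $k+1$ for $\Xi$ whose inner $k$ limits equal $\Gamma_n$.*

*Proof.* The case $k=0$ is immediate. Otherwise run the machine for $n_k$ steps, answering its questions with the approximation to the oracle indexed by $n_k,\dots,n_1$. Output $\{0\}$ if it has not halted with a non-empty set.

For fixed $n_k$, only finitely many questions can occur, so each of the inner $k-1$ limits is eventually constant. The true computation asks finitely many questions. For large $n_k$ these are all answered correctly, and the simulation has time to finish. ∎

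### 5.3. Borel sets

Let $\mathbf\Sigma^0_k$ and $\mathbf\Pi^0_k$ be the Borel classes of the Cantor space $2^{\mathbb N}$, and let $\mathbf\Pi_0^0$ denote the clopen sets. We use two standard facts [Ke, §§22, 24]. First, $\mathbf\Pi^0_k\not\subset\mathbf\Sigma^0_k$ for $k\ge1$. Second, if a real function arises from continuous functions by $k-1$ pointwise limits, then its preimages of open sets lie in $\mathbf\Sigma^0_k$.

**Lemma 5.2.** *Let $\omega\mapsto T_\omega$, $\omega\in2^{\mathbb N}$, be a family of inputs such that every evaluation of $T_\omega$ is locally constant in $\omega$. Fix $x\in\mathbb C$ and $t\in\mathbb R$, and put $D(\omega)=\operatorname{dist}(x,\Xi(T_\omega))$. If the problem lies in $\Sigma_k^G$, then $\{D<t\}\in\mathbf\Sigma^0_k$. If it lies in $\Pi_k^G$, then $\{D>t\}\in\mathbf\Sigma_k^0$.*

*Proof.* The output of any general algorithm is locally constant in $\omega$. Hence $D_n(\omega)=\operatorname{dist}(x,\Gamma_n(T_\omega))$ arises from continuous functions by $k-1$ limits, and $D_n\to D$.

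Fix an integer $m>|x|$. For $n>m$, the inequality $d_{\rm AW}(X,Y)\le2^{-n}$ implies $|\operatorname{dist}(x,X)-\operatorname{dist}(x,Y)|\le2^{m-n}$. In the $\Sigma_k^G$ case this gives $D\le D_n+2^{m-n}$, so
$$\{D<t\}=\bigcup_{n>m}\{D_n+2^{m-n}<t\}.$$
In the $\Pi_k^G$ case it gives $D\ge D_n-2^{m-n}$, and the argument is symmetric. ∎

**Lemma 5.3.** *Let $\ell\ge1$.*

(a) *Every $\mathbf\Sigma^0_\ell$ set is a countable disjoint union of $\mathbf\Pi^0_{\ell-1}$ sets.*

(b) *Every $Z\in\mathbf\Pi^0_{\ell+1}$ has the form $\{\omega:\omega\in E_j\text{ for infinitely many }j\}$ with $E_j\in\mathbf\Pi^0_{\ell-1}$.*

*Proof.* (a) An open set is a disjoint union of cylinders. For $\ell\ge2$, write the set as $\bigcup_nF_n$ with $F_n\in\mathbf\Pi^0_{\ell-1}$. Decompose the complement of $\bigcup_{i<n}F_i$ by induction, and intersect the pieces with $F_n$.

(b) Write $Z$ as a decreasing intersection of $\mathbf\Sigma^0_\ell$ sets. Decompose each of them by (a), and list all the pieces in one sequence. ∎

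## 6. Construction of Algorithms

### 6.1. Residuals from samples

Let $\mathcal P=\{\phi_1,\phi_2,\dots\}$ consist of the functions
$$p(x)\prod_{i=1}^d(r^2-x_i^2)_+^{N+1},$$
where $r\in\mathbb N$ and $p$ is a polynomial over $\mathbb Q+i\mathbb Q$, possibly zero. These functions are $C^N$ and compactly supported. Their squared $L^2$ norms are computable rationals.

Since $a_k\in L^2_{\rm loc}$, convergence in $C^N$ with supports in a fixed compact set implies convergence in the graph norm. Mollification therefore shows that $\mathcal P\subset\mathcal D(T)$, with $T$ acting by its formula.

Conversely, let $u\in C_0^\infty((-r,r)^d)$. The quotient of $u$ by the product above is smooth, so it can be approximated in $C^N(Q_r)$ by polynomials. Thus $\mathcal P$ is dense in $\mathcal D(T)$ for the graph norm. Under (C), the same holds for $T^*$.

**Lemma 6.1.** *At level $\ell$, the predicate $\|(T-z)\phi-\psi\|^2<t$ is $\ell$-verifiable, for $\phi,\psi\in\mathcal P$, $z\in\mathbb Q+i\mathbb Q$ and $t\in\mathbb Q$. Under (C), the same holds for $T^*$.*

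*Proof.* Put $f=(T-z)\phi-\psi$.

**Level 1.** Choose $r$ so that $Q_r$ contains the supports of $\phi$ and $\psi$, and replace each $a_k$ by $S_{M_r,n_r}a_k$. This changes $f$ by at most $2^{-r}\sum_k\|\partial^k\phi\|_\infty$ in $L^2$, and that sum has a computable upper bound. The new function is piecewise polynomial, and its norm can be computed from finitely many samples. Increasing $r$ gives $\|f\|^2$ to any prescribed accuracy. So the strict inequality is $1$-verifiable.

**Levels 2 and 3.** For $M\in\mathbb N\cup\{\infty\}$, compute a rational $I_{M,n}$ within $1/n$ of the finite sum
$$2^{-nd}\sum_{x\in2^{-n}\mathbb Z^d}\min\{|f(x)|^2,M\}.$$
The function $f$ has compact support and is continuous almost everywhere. By bounded convergence, $I_{M,n}\to\int\min\{|f|^2,M\}$ for finite $M$. At level 2 this also holds for $M=\infty$, so
$$\|f\|^2<t\iff\exists j\ \forall n\ge j:\ I_{\infty,n}\le t-1/j.$$
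At level 3, monotone convergence in $M$ gives
$$\|f\|^2<t\iff\exists j\ \forall M,p\in\mathbb N\ \exists n\ge p:\ I_{M,n}<t-1/j.$$
The predicates following $\exists j$ have heights $1$ and $2$, respectively. ∎

Put $\rho_j(z)=\operatorname{dist}(\phi_j,\operatorname{Ran}(T-z))$.

**Lemma 6.2.** *At level $\ell$, for $z\in\mathbb Q+i\mathbb Q$ and rational $t>0$, the predicates $\sigma(z)<t$ and $\rho_j(z)<t$ are $\ell$-verifiable. The predicate $\gamma(z)<t$ is $(\ell+1)$-verifiable, and it is $\ell$-verifiable under (C).*

*Proof.* The first two predicates say that some $\phi\in\mathcal P$ satisfies $\|(T-z)\phi\|^2<t^2\|\phi\|^2$, respectively $\|(T-z)\phi-\phi_j\|^2<t^2$. Lemma 6.1 applies to both. Under (C), the claim for $\gamma$ follows from (5.1).

In general, §5.1 and the density of $\mathcal P$ in $L^2$ give
$$\gamma(z)<t\iff\sigma(z)<t\ \text{ or }\ \exists j,p:\ \rho_j(z)\ge1/p.$$
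Both inequalities on the right have height $\ell$. ∎

### 6.2. The towers

**Proposition 6.3.** *Suppose that $\gamma(z)<t$ is $k$-verifiable on a class of inputs. Then:*

(a) *computing $\operatorname{Sp}_\epsilon$ lies in $\Sigma_k^A$, and so does computing $\operatorname{Sp}$ under (R);*

(b) *computing $\operatorname{Sp}$ lies in $\Pi^A_{k+1}$.*

*Proof.* (a) Consider pairs $(z,\delta)$ with $z\in\mathbb Q+i\mathbb Q$ and $\delta\in\{1,\frac12,\dots\}$. For $\Xi=\operatorname{Sp}_\epsilon$, call the pair *certified* if $\gamma(z)<\epsilon$. For $\Xi=\operatorname{Sp}$, call it certified if $\gamma(z)<g_m(\delta)$, where $m$ is the least positive integer with $m\ge|z|$. Inserting a rational between the two sides shows that being certified is $k$-verifiable.

By the definitions and the continuity of $\gamma$, certified pairs have two properties.

1. If $(z,\delta)$ is certified, then $\operatorname{dist}(z,\Xi(T))<\delta$.
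2. For each $w\in\Xi(T)$ and each $\delta$, some certified pair $(z,\delta)$ has $|z-w|<\delta$.

With an oracle of height $k-1$, enumerate all certified pairs as $(z_i,\delta_i)$. On input $n$, search for each $i\le n$ for a certified pair $(z_i',2^{-n})$ with $|z_i'-z_i|<\delta_i+2^{-n}$. The two properties ensure that these searches terminate. Output $\Gamma_n=\{z'_1,\dots,z'_n\}$.

By property 1, every output point is within $2^{-n}$ of $\Xi(T)$, so we may take $X_n=\Gamma_n\cup\Xi(T)$. By property 2, every point of $\Xi(T)$ is a limit of output points. Lemma 5.1 now gives the tower.

(b) Use an oracle of height $k$ that decides $\gamma(z)<t$. Put $\delta=2^{-n-1}$ and $G=\delta(\mathbb Z+i\mathbb Z)$. The point of $G$ nearest to any spectral point satisfies $\gamma<\delta$, so a search finds $z_0\in G$ with $\gamma(z_0)<\delta$. Choose an integer $L\ge|z_0|+2n+4$, and output
$$\Gamma_n=\{z\in G:|z|\le L,\ \gamma(z)<\delta\}.$$
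Every $w\in\operatorname{Sp}(T)$ with $|w|\le L-1$ is within $\delta$ of $\Gamma_n$. Subsequential limits of output points are zeros of $\gamma$. Hence $\Gamma_n\to\operatorname{Sp}(T)$.

Let $X_n=\Gamma_n\cup\operatorname{Sp}(T)$ and $|x|\le n+1$. Points with $|w|>L-1$ are farther from $x$ than $z_0$ is, so
$$0\le\operatorname{dist}(x,\Gamma_n)-\operatorname{dist}(x,X_n)\le\delta.$$
Therefore $d_{\rm AW}(X_n,\Gamma_n)\le\delta+2^{-n-1}=2^{-n}$. Apply Lemma 5.1. ∎

*Proof of the inclusions in Theorem 3.1.* Lemma 6.2 and Proposition 6.3 give (i)–(iii) and both statements on pseudospectra. For (iv) they would give one limit too many, so we argue directly.

With an oracle of height $\ell$, compute
$$\Gamma_n=\Big\{z\in2^{-n}(\mathbb Z+i\mathbb Z):|z|\le n,\ \text{and}\ \sigma(z)<2^{-n}\text{ or }\max_{j\le n}\rho_j(z)\ge1/n\Big\}.$$
Output $\{0\}$ instead if this set is empty. Every point of the displayed set satisfies $\gamma(z)<2^{-n}$. It therefore suffices to show that each $w\in\operatorname{Sp}(T)$ is a limit of such points.

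If $\sigma(w)=0$, the grid point nearest to $w$ is selected for all large $n$. If $\sigma(w)>0$, then $\gamma<\sigma$ on a disc about $w$. At each point $z$ of this disc, $z\in\operatorname{Sp}(T)$ and $\sigma(z)>0$, so $\rho_j(z)>0$ for some $j$. Each dyadic point of the disc is therefore selected for all large $n$. Lemma 5.1 gives a tower of height $\ell+1$. ∎

### 6.3. Proof of Theorem 3.3

(a) For $\emptyset\ne U\subset\{1,\dots,d\}$, restrict $a$ to the face of $Q_r$ on which the coordinates outside $U$ equal $r$. For $x\in Q_r$, let $\Delta_U(x)$ be the alternating sum of this restriction over the vertices of the box $\prod_{i\in U}[x_i,r]$. Let $v_U(x)$ be its Vitali variation on that box. Then
$$a(x)=a(r,\dots,r)+\sum_U(-1)^{|U|}\Delta_U(x).$$
If $x\le y$ coordinatewise, subdividing the box at $y$ gives $|\Delta_U(x)-\Delta_U(y)|\le v_U(x)-v_U(y)$. Thus $v=\sum_Uv_U$ satisfies $0\le v\le c_r$ and
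$$|a(x)-a(y)|\le v(x)-v(y)\qquad(x\le y).$$

On a dyadic cell of side $2^{-n}$, with lower corner $p$ and upper corner $q$, it follows that $|a-a(p)|\le v(p)-v(q)$. These differences telescope along each diagonal chain of cells, and there are at most $d(2r2^n)^{d-1}$ chains. Hence
$$2^{-nd}\sum_{\rm cells}\sup|a-a(p)|\le d(2r)^{d-1}c_r2^{-n}.$$
So $a$ is Riemann integrable on $Q_r$, and therefore admissible. For $M\ge c_r$ we also obtain
$$\|a-S_{M,n}a\|_{L^2(Q_r)}^2\le2d(2r)^{d-1}c_r^22^{-n},$$
from which a certificate can be computed.

(b) Given $b_r$, the choice $c_r=rb_r$ is valid for all large $r$. It therefore suffices to prove the first assertion.

A pair $(z,\delta)$ is certified exactly when there are $\phi\in\mathcal P$ and a rational $t>0$ such that $t$ is below the relevant threshold and
$$\min\{\|(T-z)\phi\|^2,\|(T^*-\bar z)\phi\|^2\}<t^2\|\phi\|^2.$$
Test the first $n$ pairs against the first $n$ choices of $(\phi,t)$. Compute each quantity with nominal error at most $1/n$, using only certificate entries with $r\ge n$. Let $L_n$ be the set of pairs for which some test succeeds after allowing for this error. For large $n$, all pairs in $L_n$ are certified. Each certified pair belongs to $L_n$ for all large $n$.

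Discard $(z,\delta)\in L_n$ if some $(z',\delta')\in L_n$ has $\delta'\le\delta/2$ and $|z-z'|<2\delta$. Output the centres of the remaining pairs, or $\{0\}$ if $L_n$ is empty. Following a chain of discards shows that each $(z,\delta)\in L_n$ has an output point within $4\delta$ of $z$. By property 2, every point of $\Xi(T)$ is a limit of output points.

Conversely, fix $R>0$ and $\eta\in\{1,\frac12,\dots\}$. Finitely many certified open discs of radius $\eta/2$ cover $\Xi(T)\cap\{|w|\le R+1\}$, and they all belong to $L_n$ for large $n$. By property 1, every pair in $L_n$ with $|z|\le R$ and $\delta\ge\eta$ is then discarded. Output points with $|z|\le R$ are therefore eventually within $\eta$ of $\Xi(T)$. ∎

## 7. Proofs of Impossibility Results

We use the closure $H_v$ of $-\Delta+v(x_1)$ on $C_0^\infty(\mathbb R^d)$, where $v\in L^2_{\rm loc}(\mathbb R)$. When $d\ge2$, finite sums of products of test functions in $x_1$ and in $x'=(x_2,\dots,x_d)$ form a core for $H_v$, by $C^2$ approximation.

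For functions on $\mathbb R$, write
$$\|v\|_{\rm u}=\sup_x\int_x^{x+1}|v|,\qquad\|w\|_*=\sup_x\Big|\int_{-\infty}^xw\Big|,$$
the second for integrable $w$. Integration by parts and the Cauchy–Schwarz inequality give
$$\|w\|_{H^1\to H^{-1}}\le\|w\|_*\le\|w\|_{L^1},\tag{7.1}$$
where $w$ acts by multiplication.

### 7.1. Switching a bump on and off

The next lemma is the only place where the three levels need different constructions. At level 2, a bump is removed everywhere except near the points already sampled. At level 3, it is cancelled by narrow spikes, which can themselves be removed in this way.

**Lemma 7.1.** *Let $W\in C_0^\infty(\mathbb R)$ be supported in the interior of a compact interval $J$. Let $0<\eta\le1$, $\ell\in\{1,2,3\}$ and $E\in\mathbf\Pi^0_{\ell-1}$. There are functions $w_\omega\in L^2(\mathbb R)$, supported in $J$ and real if $W$ is real, such that $\omega\mapsto w_\omega(q)$ is locally constant for each $q\in\mathbb Q$ and*
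$$\|w_\omega-1_E(\omega)W\|_*\le\eta.$$
*Moreover:*

- *if $\ell=1$, then $w_\omega\in\{0,W\}$;*
- *if $\ell=2$, then $w_\omega$ is smooth, $|w_\omega|\le|W|$, and the error is also at most $\eta$ in $L^1$ and $L^2$;*
- *if $\ell=3$, then $w_\omega$ is smooth off a finite set and $\|w_\omega\|_{\rm u}\le4\|W\|_\infty+1$.*

*Proof.* For $\ell=1$, take $w_\omega=1_E(\omega)W$.

Let $\ell=2$, so that $E$ is closed. Enumerate $\mathbb Q$ as $q_1,q_2,\dots$. Choose smooth functions $0\le\theta_p\le1$ that equal $1$ at $q_1,\dots,q_p$ and satisfy $\|\theta_pW\|_{L^1}+\|\theta_pW\|_{L^2}\le\eta$. For $\omega\in E$, put $w_\omega=W$. For $\omega\notin E$, put $w_\omega=\theta_pW$, where $p\ge1$ is least such that the cylinder of length $p$ about $\omega$ misses $E$.

If the cylinder of length $i$ about $\omega$ meets $E$, then $w_\omega(q_i)=W(q_i)$. Otherwise $p$ is determined by that cylinder. In both cases $w_\omega(q_i)$ depends only on the first $i$ digits of $\omega$.

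Let $\ell=3$. By Lemma 5.3(a), the complement of $E$ is a disjoint union of closed sets $F_n$, $n\ge1$. Split $J$ into intervals $I_1,\dots,I_s$ of length $\lambda\le1$, with $2\lambda\|W\|_\infty\le\eta/2$. In the interior of each $I_i$, choose disjoint closed intervals $I_{i,n}$ that converge to the left endpoint of $I_i$ as $n\to\infty$. Choose smooth $\beta_{i,n}\ge0$ of integral $1$ supported in $I_{i,n}$, and put
$$Y_n=\sum_{i=1}^s\Big(\int_{I_i}W\Big)\beta_{i,n}.$$
The function $W-Y_n$ has integral zero on each $I_i$, so $\|W-Y_n\|_*\le\eta/2$.

Apply the case $\ell=2$ to $Y_n$, the set $F_n$ and the tolerance $2^{-n-1}\eta$, obtaining functions $y_{n,\omega}$. Define
$$w_\omega=W-\sum_ny_{n,\omega}.$$
The supports of the $Y_n$ are disjoint and accumulate only at the left endpoints of the $I_i$. This gives local constancy at rational points and smoothness off a finite set.

Each $\omega$ belongs to at most one $F_n$, so the series converges in $L^1\cap L^2$. Up to an $L^1$ error of $\eta/2$, its sum is $0$ if $\omega\in E$ and $Y_n$ if $\omega\in F_n$. This proves the estimate in $\|\cdot\|_*$. Finally, a unit interval meets intervals $I_i$ of total length at most $3$, which gives the bound on $\|w_\omega\|_{\rm u}$. ∎

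We apply this lemma to bumps $W_j$ on intervals $J_j\subset(0,\infty)$, with sets $E_j$ and tolerances $\eta_j$. The distances between the intervals will be at least $1$. Write $w_j$ for the resulting functions, suppressing $\omega$, and call $j$ *active* if $\omega\in E_j$.

All the resulting potentials are admissible at level $\ell$. At level 1, they and their first derivatives are locally bounded uniformly in $\omega$, so one certificate serves for all $\omega$. Whenever (R) is needed, we take $g_m(\delta)=\delta$. Thus Lemma 5.2 applies to each family below.

### 7.2. Two facts about Schrödinger operators

Write $A_v=-d^2/dx^2+v$, viewed as a map $H^1(\mathbb R)\to H^{-1}(\mathbb R)$.

**Lemma 7.2.** *Let $v\in L^2_{\rm loc}(\mathbb R)$ with $\|v\|_{\rm u}\le5$. Then $A_v$ is bounded and defines an m-sectorial operator $h_v$ in $L^2(\mathbb R)$. Its spectrum lies in $\mathcal S=\{|\operatorname{Im}z|\le\operatorname{Re}z+110\}$, and $z\notin\operatorname{Sp}(h_v)$ exactly when $A_v-z$ is invertible. Moreover, $H_v^*=H_{\bar v}$, and*
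$$\operatorname{Sp}(H_v)=\operatorname{Sp}(h_v)\quad(d=1),\qquad\operatorname{Sp}(H_v)=\operatorname{Sp}(h_v)+[0,\infty)\quad(d\ge2).$$

*Proof.* On a unit interval $I$ we have $\sup_I|u|^2\le\frac1{10}\int_I|u'|^2+11\int_I|u|^2$. Summing gives
$$\int|v||u|^2\le\tfrac12\|u'\|^2+55\|u\|^2.$$
The statements about $h_v$, and the identity $h_v^*=h_{\bar v}$, follow from the standard theory of closed sectorial forms.

If $u\in\mathcal D(h_v)$, then $u\in H^1$ is bounded, so $vu\in L^2_{\rm loc}$ and $u\in H^2_{\rm loc}$. Cutting off at large scales and then mollifying approximates $u$ in the graph norm. Thus $C_0^\infty(\mathbb R)$ is a core for $h_v$, which settles $d=1$.

For $d\ge2$, it follows that $H_v$ is the closure of $h_v\otimes I+I\otimes(-\Delta_{x'})$. By Ichinose's lemma [RS, §XIII.9], the closure of such a sum of m-sectorial operators is m-sectorial, and its spectrum is the sum of their spectra. Finally, $H_{\bar v}\subset H_v^*$, and both operators are m-sectorial, so they are equal. ∎

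In particular, these operators satisfy (C). Let $K=\mathcal S\cap\{\operatorname{Re}z\le-\frac12\}$, a compact set. We need bumps that create no spectrum in $K$ but have arbitrarily good pseudomodes at $-1$.

**Lemma 7.3.** *There are $W_j,u_j\in C_0^\infty(\mathbb R)$ such that:*

- *$|W_j|\le1$, and each derivative of $W_j$ is bounded uniformly in $j$;*
- *$A_{W_j}-z$ is invertible for all $z\in K$;*
- *$\|u_j\|_{H^1}=1$ and $\|(A_{W_j}+1)u_j\|_{H^{-1}}\le1/j$.*

*Proof.* For $0<s\le1$, let
$$V_s(x)=-\frac1{1-isx}=-\frac1s\int_0^\infty e^{-t/s}e^{itx}\,dt.$$
Suppose that $z\in K$, $u\in H^1$ and $(A_{V_s}-z)u=0$. Then $\hat u\in L^1$ and
$$(\xi^2-z)\hat u(\xi)=\frac1s\int_0^\infty e^{-t/s}\hat u(\xi-t)\,dt.$$
Hence $U(\xi)=\int_{-\infty}^\xi|\hat u|$ satisfies $U'\le s^{-1}(\xi^2+\frac12)^{-1}U$ and $U(-\infty)=0$. Gronwall's inequality gives $u=0$.

Since $V_s$ vanishes at infinity, it is compact as a map $H^1\to H^{-1}$. As $A_0-z$ is invertible, the Fredholm alternative shows that $A_{V_s}-z$ is invertible. The inverses are uniformly bounded on the compact set $K$.

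By dilation, choose $u_j$ with $\|u_j\|_{H^1}=1$ and $\|u_j''\|\le1/(2j)$. Choose $s$ so small that $|V_s+1|\le1/(2j)$ on $\operatorname{supp}u_j$. Fix a smooth cut-off $0\le\chi\le1$ equal to $1$ near $0$, and put $W_j=\chi(\cdot/L)V_s$.

As $L\to\infty$, we have $\|W_j-V_s\|_\infty\to0$, and $W_j=V_s$ on $\operatorname{supp}u_j$ for large $L$. The last two properties therefore hold for some $L\ge1$. The first follows from $|V_s^{(k)}|\le k!$. ∎

### 7.3. Proof of the lower bounds in Theorem 3.1

**Step 1: part (i).** Choose $Z\in\mathbf\Pi^0_\ell\setminus\mathbf\Sigma^0_\ell$, and write its complement as $\bigcup_jE_j$ with $E_j\in\mathbf\Pi^0_{\ell-1}$. Choose non-zero $u\in C_0^\infty(\mathbb R)$ with $\|u'\|^2\le\frac18\|u\|^2$. Choose $W\in C_0^\infty(\mathbb R)$ with $-1\le W\le0$ and $W=-1$ on $\operatorname{supp}u$.

Let the $W_j$ be translates of $W$ on intervals more than $1$ apart. Take $\eta_j=2^{-j-4}$ and $v=\sum_jw_j$. Then $\|v\|_{\rm u}\le5$, and $H_v$ is self-adjoint. Put $\lambda(\omega)=\min\operatorname{Sp}(H_v)\ge-110$.

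If no index is active, (7.1) gives $\lambda\ge-\frac1{16}$. If some index is active, testing with the corresponding translate of $u$ gives
$$\lambda\le\tfrac18-1+\tfrac1{32}\cdot\tfrac98<-\tfrac34.$$
So $Z=\{\lambda>-\frac12\}$. By self-adjointness,
$$\lambda+110=\operatorname{dist}(-110,\operatorname{Sp}(H_v))=\operatorname{dist}(-110-\epsilon,\operatorname{Sp}_\epsilon(H_v)).$$
By Lemma 5.2, neither the spectral nor the pseudospectral problem lies in $\Pi_\ell^G$.

**Step 2: part (ii).** Choose $Z\in\mathbf\Pi^0_{\ell+1}\setminus\mathbf\Sigma^0_{\ell+1}$, with sets $E_j$ as in Lemma 5.3(b). Take $W_j,u_j$ from Lemma 7.3, both supported in the interior of an interval $J_j$. Let $m_j\ge1$ bound the norms of $(A_{W_j}-z)^{-1}$ and $(A_0-z)^{-1}$, as maps $H^{-1}\to H^1$, for all $z\in K$. Put
$$\eta_j=2^{-j-1}m_j^{-2},\qquad b_j=5(|J_j|+1).$$
Translate the triples $(W_j,u_j,J_j)$ successively into $(0,\infty)$ so that, for all $i\ne j$,
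$$\operatorname{dist}(J_i,J_j)>1,\qquad2m_jb_ib_j\,e^{-\operatorname{dist}(J_i,J_j)/2}\le2^{-i-j-1}.\tag{7.2}$$
Now apply Lemma 7.1 and put $v=\sum_jw_j$. Then $\|v\|_{\rm u}\le5$ and $\|w_j\|_{L^1}\le b_j$. Since $v$ vanishes on $(-\infty,0)$, Weyl sequences show that the spectrum contains $[0,\infty)$, so it is non-empty.

*Infinitely many active indices.* For each active $j$, (7.1) gives
$$\|(A_v+1)u_j\|_{H^{-1}}\le1/j+\eta_j.$$
Hence $-1\in\operatorname{Sp}(H_v)$.

*Finitely many active indices.* Fix $z\in K$, and write $R_0=(A_0-z)^{-1}$ and $R_j=(A_{w_j}-z)^{-1}$. By (7.1) and a Neumann series, $R_j$ exists and $\|R_j\|\le2m_j$. Moreover $R_j-R_0=-R_0w_jR_j$, which has norm at most $2^{-j}$ when $j$ is inactive. Thus
$$G=R_0+\sum_{j\ge1}(R_j-R_0)$$
converges in operator norm, as does $\sum_jw_j:H^1\to H^{-1}$. We have $(A_v-z)R_0=I+\sum_jw_jR_0$ and
$$(A_v-z)(R_j-R_0)=-w_jR_0-\sum_{i\ne j}w_iR_0w_jR_j.$$
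Adding these identities gives
$$(A_v-z)G=I-\sum_{i\ne j}w_iR_0w_jR_j,\tag{7.3}$$
where the sum is now over both indices.

The kernel of $R_0$ is $e^{-\kappa|x-y|}/(2\kappa)$, with $\kappa^2=-z$ and $\operatorname{Re}\kappa\ge1/\sqrt2$. Since $\|u\|_\infty\le\|u\|_{H^1}$, it follows that
$$\|w_iR_0w_j\|_{H^1\to H^{-1}}\le b_ib_je^{-\operatorname{dist}(J_i,J_j)/2}.$$
By (7.2), the sum in (7.3) has norm at most $\frac12$. So $A_v-z$ is surjective. It equals its own transpose for the bilinear pairing of $H^{-1}$ with $H^1$, so it is also injective. Lemma 7.2 now gives $\operatorname{Sp}(H_v)\subset\{\operatorname{Re}z>-\frac12\}$.

We have shown that $Z=\{\omega:\operatorname{dist}(-1,\operatorname{Sp}(H_v))<\frac12\}$. By Lemma 5.2, the problem is not in $\Sigma^G_{\ell+1}$. At levels 1 and 2 the potentials are smooth with $|v|\le1$, and at level 1 each derivative is bounded by an absolute constant. Together with the upper bounds, this also proves Corollary 3.2.

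**Step 3: part (iii).** Keep $Z$ and $E_j$ from Step 2. Let $J_j=[4j,4j+3]$ and $I_j=[4j+1,4j+2]$. Put $W_j=x^3\chi(x-4j)$, where $\chi\in C_0^\infty((0,3))$ is real and equals $1$ on $[1,2]$.

Let $\Phi$ be a fundamental matrix of the first-order system for $(u,u')$ associated with $u''=-x^3u$. The solutions $u$ are $O(x^{-3/4})$ at $+\infty$, by the Liouville–Green asymptotics, so they lie in $L^2(0,\infty)$. Choose $\eta_j>0$ with $\eta_1\le\frac14$, $\eta_{j+1}\le\eta_j/2$ and
$$\sum_j\eta_j\int_{4j}^{4j+4}\|\Phi\|\,\|\Phi^{-1}\|\,dx<\infty.\tag{7.4}$$
Put $v=-x^3+\sum_jw_j$.

By Weyl's criterion [Te, Chapter 9], $-d^2/dx^2+v$ is essentially self-adjoint on $C_0^\infty(\mathbb R)$ exactly when both ends are limit point. The end $-\infty$ is limit point, since $v\ge0$ there. We claim that $+\infty$ is limit point exactly when $\omega\in Z$.

We use the following change of variables. If $u''=(q+F')u$, then $y=(u,u'-Fu)^{\mathsf T}$ satisfies
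$$y'=\left[\begin{pmatrix}0&1\\q&0\end{pmatrix}+B\right]y,\qquad B=\begin{pmatrix}F&0\\-F^2&-F\end{pmatrix}.\tag{7.5}$$
Here $\|B\|\le2|F|$ when $|F|\le1$.

*Finitely many active indices.* Suppose no index $j\ge j_0$ is active. For $x\ge4j_0$, take
$$q=-x^3,\qquad F(x)=-\sum_{j\ge j_0}\int_x^\infty w_j.$$
Then $v=q+F'$, and $|F|\le3\eta_j$ on $[4j,4j+4]$. For any solution of $u''=vu$, the vector $c=\Phi^{-1}y$ satisfies $c'=\Phi^{-1}B\Phi c$. By (7.4) and Gronwall's inequality, $c$ is bounded. So every solution is square integrable at $+\infty$, and this end is limit circle.

*Infinitely many active indices.* For active $j$, on $I_j$ we have $v=w_j-W_j=F'$ with $|F|\le\eta_j$. Use (7.5) with $q=0$, and let $y^0=y(4j+1)$. Gronwall's inequality gives
$$|u(4j+1+t)-y^0_1-ty^0_2|\le C\eta_j|y^0|\qquad(0\le t\le1)$$
with an absolute constant $C$. For large active $j$ it follows that $|y^0|\le C'\|u\|_{L^2(I_j)}$.

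The Wronskian of two solutions is constant and equals the determinant of their vectors $y^0$. If both solutions are square integrable at $+\infty$, these determinants tend to zero along the active indices. The solutions are then dependent, so this end is limit point. This proves the claim.

The same dichotomy holds for $H_v$ when $d\ge2$. Essential self-adjointness passes to the tensor sum [RS, §VIII.10]. Conversely, two distinct self-adjoint extensions $h_1,h_2$ in one dimension give distinct self-adjoint extensions of $H_v$, namely the generators of the groups $e^{ith_k}\otimes e^{-it\Delta_{x'}}$, $k=1,2$.

Thus $H_v$ is self-adjoint for $\omega\in Z$. For $\omega\notin Z$, it is a real symmetric operator that is not self-adjoint. Both deficiency indices are then non-zero, and $\operatorname{Sp}(H_v)=\mathbb C$. In either case (R) holds with $g_m(\delta)=\delta$. For $\Xi=\operatorname{Sp}$ or $\operatorname{Sp}_\epsilon$, we obtain
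$$Z=\{\omega:\operatorname{dist}(i(1+\epsilon),\Xi(H_v))>\tfrac12\}.$$
By Lemma 5.2, neither problem lies in $\Pi^G_{\ell+1}$.

**Step 4: part (iv).** The families of Steps 2 and 3 both lie in $\Omega_\ell$, where the algorithm receives less information. Both lower bounds therefore apply. ∎

## 8. Proof of the Theorem on Error Control

We prove Theorem 3.4. By compactness and translation invariance, the coefficients of the operators in $\mathcal F$ are uniformly bounded and uniformly equicontinuous, and the operators are uniformly elliptic.

**(c) ⇒ (a).** The family has a common sampling certificate. A general algorithm may have this certificate and the numbers $g_m(\delta)$ built in, so the algorithm of Theorem 3.1(i) applies.

**(a) ⇒ (b).** Fix $T$, $z$ and an integer $m>|z|$. Give the tower approximations to the samples of $T$ whose errors are strictly below the permitted tolerances. For fixed $n>m$, the algorithm $\Gamma_n$ reads finitely many of them. These values are also valid approximations for every $T'$ in a neighbourhood of $T$. As in Lemma 5.2, such $T'$ satisfy
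$$\operatorname{dist}(z,\operatorname{Sp}(T'))\le\operatorname{dist}(z,\Gamma_n(T))+2^{m-n}.$$
The right side tends to $\operatorname{dist}(z,\operatorname{Sp}(T))$ as $n\to\infty$, which proves (b).

**(b) ⇒ (c).** Suppose (c) fails. Then, for some $m$ and $\delta$, there are $T_n\in\mathcal F$ and $|z_n|\le m$ with
$$\operatorname{dist}(z_n,\operatorname{Sp}(T_n))\ge\delta,\qquad\sigma(z_n,T_n)=\gamma(z_n,T_n)\to0.$$
Choose $u_n\in C_0^\infty$ of norm $1$ such that $f_n=(T_n-z_n)u_n$ satisfies $\|f_n\|\le\varepsilon_n$, where $0<\varepsilon_n\to0$.

Let $w(x)=(1+|x|^2)^{-d}$. By Fubini's theorem,
$$\int\Big(\|w(\cdot-y)u_n\|^2+\varepsilon_n^{-2}\|w(\cdot-y)f_n\|^2\Big)dy\le2\|w\|^2,\qquad\int\|u_n\|^2_{L^2(y+Q_1)}\,dy=2^d.$$
So there is a point $y_n$ where the second integrand is positive and the first is at most $2\|w\|^2$ times the second. Translation by $y_n$ preserves $\mathcal F$ and does not change spectra. After translating and rescaling $u_n$, we may assume
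$$\|u_n\|_{L^2(Q_1)}=1,\qquad\|wu_n\|\le C,\qquad\|wf_n\|\le C\varepsilon_n.$$
Passing to a subsequence, we may also assume that $T_n\to T$ in $\mathcal F$ and $z_n\to z$.

The interior elliptic estimate [Hö, §17.1] gives
$$\|u\|_{H^N(y+Q_1)}\le C\big(\|T'u\|_{L^2(y+Q_2)}+\|u\|_{L^2(y+Q_2)}\big)\tag{8.1}$$
for $u\in H^N_{\rm loc}$, uniformly in $y\in\mathbb R^d$ and $T'\in\mathcal F$. Hence a subsequence of $u_n$ converges weakly in $H^N_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Its limit $u$ is non-zero, satisfies $wu\in L^2$, and solves $(T-z)u=0$ locally.

For $0<t\le1$, put $w_t(x)=w(tx)$. Then $w_tu\in L^2$, and $|\partial^kw_t|\le Ctw_t$ for $1\le|k|\le N$. Also, $w_t$ varies by at most a fixed factor on each cube $y+Q_2$. Summing the squares of (8.1) over $y\in\mathbb Z^d$ with weights $w_t(y)^2$ gives
$$\sum_{|k|\le N}\|w_t\partial^ku\|\le C\|w_tu\|.$$
Thus $w_tu\in H^N\subset\mathcal D(T)$, and Leibniz's rule gives
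$$\|(T-z)(w_tu)\|\le Ct\|w_tu\|.$$
Letting $t\to0$ shows that $z\in\operatorname{Sp}(T)$. By (b), $\operatorname{dist}(z,\operatorname{Sp}(T_n))\to0$. This contradicts $z_n\to z$ and $\operatorname{dist}(z_n,\operatorname{Sp}(T_n))\ge\delta$. ∎
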